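\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{eucal}

\newcommand{\sE}{\mathscr E}
\newcommand{\sK}{\mathscr K}
\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\vp}{\varphi}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{MainThm1}{Theorem~\ref{thm:main}}
\newtheorem*{MainThm2}{Theorem~\ref{thm:generic}}
\numberwithin{equation}{section}

\title{The Rokhlin property for mapping class groups of surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the surfaces with boundary whose mapping class groups have a dense conjugacy class. Nothing is assumed about orientability, the space of ends, or the number and compactness of the boundary components. Together with the known boundaryless case, this answers the question for every surface. We also show that some of these groups have ample generics, and we determine which ones when the surface is orientable.
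\end{abstract}

\maketitle

\section{Introduction}

The \emph{Rokhlin property} asks that a topological group have an element whose conjugates are dense. For a surface $S$, let $H(S)$ be the group of homeomorphisms that fix $\partial S$ pointwise, and preserve orientation if $S$ is orientable, with the compact-open topology. The mapping class group $\mcg(S)$ is its quotient by isotopy relative to $\partial S$.

Lanier and Vlamis \cite{LV}, and independently Hern\'andez Hern\'andez, Hru\v{s}\'ak, Morales, Randecker, Sedano and Valdez \cite{HHMRSV}, decided when $\mcg(S)$ has the Rokhlin property for connected orientable $S$ without boundary. Apart from the sphere, this happens exactly when the genus is zero or infinite and the end space is self-similar with a unique maximal end. The classification was extended to non-orientable 2-manifolds by Estrada (see \cite[Section~2.4]{Vlamis}), and to homeomorphism groups in \cite{Vlamis,LV2}. On an orientable surface, a compact boundary component rules out the property unless the group is trivial \cite[Remark~3.2]{LV}.

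This article removes the remaining hypothesis by allowing arbitrary boundary. Non-compact boundary produces many new examples, and the answer has a different shape.

We need a few terms. Let $\sE$ be the space of ends of $S$. An end is a \emph{boundary end} if it is a limit of points of $\partial S$, and an \emph{interior end} otherwise. A \emph{piece} is a compact open subset of $\sE$, possibly empty, that consists of interior ends. An \emph{isomorphism} between clopen sets of ends, or between disjoint unions of such sets, is a homeomorphism that preserves the non-planar ends and the non-orientable ends and fixes every boundary end. We write $\cong$ for this relation.

A connected surface with non-empty boundary is \emph{chained} if no simple closed curve in its interior separates two points of its boundary (compare the boundary chains of \cite{Dickmann}). It is \emph{elementary} if it is chained and its fundamental group is trivial or cyclic. Elementary surfaces have trivial mapping class groups (Lemma~\ref{lem:elementary}).

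\begin{MainThm1}
Let $S$ be a connected non-elementary surface with non-empty boundary. Then $\mcg(S)$ has the Rokhlin property if and only if $S$ is chained and has a boundary end $\mu$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Every neighborhood of $\mu$ contains a piece isomorphic to any given piece. Moreover, $\mu$ is non-planar if $S$ is non-planar, and non-orientable if $S$ is non-orientable.
\item Every non-planar (resp.\ non-orientable) boundary end other than $\mu$ is a limit of non-planar (resp.\ non-orientable) interior ends.
\item If $\sU\subset\sE\ssm\{\mu\}$ is clopen in $\sE$, and $\sX,\sY$ are pieces with $\sU\sqcup\sX\cong\sU\sqcup\sY$, then $\sK\sqcup\sX\cong\sK\sqcup\sY$ for some piece $\sK\subset\sU$.
\end{enumerate}
The same conditions characterize the Rokhlin property for $H(S)$.
\end{MainThm1}

Conditions (ii) and (iii) hold automatically when there is only one boundary end. So the closed half-plane with an infinite closed discrete set of punctures is an example. So is the half-plane with a Cantor set of ends accumulating at infinity, although its interior is the Cantor tree surface, whose mapping class group lacks the Rokhlin property.

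The strip $\mathbb R\times[0,1]$ illustrates the three conditions. Punctures accumulating at one end and handles at the other violate (i). Handles at both ends violate (ii), and punctures at both ends violate (iii). But if both ends are modeled on the ordinal space $\omega^\omega+1$, then all three conditions hold. So, unlike in the boundaryless case, there need not be a distinguished end.

Our second theorem concerns generic elements. A Polish group $G$ has \emph{ample generics} if, for every $n$, diagonal conjugation on $G^n$ has a comeager orbit. For orientable surfaces without boundary, no nontrivial mapping class group has even a comeager conjugacy class \cite{LV,HHMRSV}. This changes when there is boundary. A \emph{puncture} is an isolated planar interior end.

\begin{MainThm2}
Let $S$ be a connected non-elementary surface with non-empty boundary and no non-orientable interior end. The following are equivalent.
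\begin{enumerate}[\rm(a)]
\item $\mcg(S)$ has a comeager conjugacy class.
\item $\mcg(S)$ has ample generics.
\item $\mcg(S)$ has the Rokhlin property, and every interior end of $S$ is a puncture.
\end{enumerate}
\end{MainThm2}

To our knowledge, these are the first nontrivial mapping class groups of connected surfaces shown to have ample generics. We do not decide whether a comeager class can exist when $S$ has a non-orientable interior end. Theorem~\ref{thm:main} has no such restriction.

\subsection*{Applications}

\textbf{Surfaces without interior ends.} Here the only piece is empty, and the two theorems give the following.

\begin{Cor}\label{cor:handles}
Let $S$ be chained and non-elementary, without interior ends. Then $\mcg(S)$ has the Rokhlin property if and only if $S$ has exactly one non-planar end, and this end is non-orientable if $S$ is. In that case $\mcg(S)$ has ample generics.
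\end{Cor}

This applies to the \emph{sliced Loch Ness monsters}, the orientable one-ended surfaces of infinite genus with non-empty boundary and no compact boundary component. Ample generics imply that every homomorphism to a separable group is continuous \cite{KR}. For sliced Loch Ness monsters, this consequence is due to Dickmann \cite{Dickmann2}. Theorem~\ref{thm:generic} also yields it for the punctured half-plane above.

\textbf{Countably many interior ends.} For a boundary end $e$, let $\rho(e)$ be the least ordinal $\alpha$ such that $e$ is not a limit of interior ends of Cantor--Bendixson rank at least $\alpha$.

\begin{Cor}\label{cor:countable}
Let $S$ be planar, chained and non-elementary, with countably many interior ends. Then $\mcg(S)$ has the Rokhlin property if and only if there is a boundary end $\mu$ such that $\rho(\mu)$ exceeds the rank of every interior end, and $\rho(e)$ is not a successor ordinal for any other boundary end $e$.
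\end{Cor}

\textbf{Disconnected surfaces.} If $S$ is disconnected, we orient each orientable component and require $H(S)$ to preserve these orientations. The next statement completes the classification for all surfaces.

\begin{Cor}\label{cor:disconnected}
The mapping class group of a surface has the Rokhlin property if and only if the mapping class group of each component with boundary has it, and each homeomorphism type of component without boundary either occurs infinitely often, or occurs once and has a mapping class group with the Rokhlin property.
\end{Cor}

\subsection*{Methods and earlier work}

Several ingredients are borrowed. Condition (i) is modeled on the order on ends of Mann and Rafi \cite{MR}. The displacement argument in Proposition~\ref{prop:jep} is that of \cite{LV}, and the use of Dehn twists to obstruct joint embedding comes from \cite{HHMRSV}. Handle shifts and their fluxes come from \cite{PV,APV}. Our two-ended examples are analogous to the doubly pointed 2-manifolds studied in \cite{LV2}.

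The main new point is that the Rokhlin property forces the homeomorphisms supported away from the boundary ends to be dense. A flux homomorphism shows only that two subsurfaces become homeomorphic after a common connected summand is added to both. Such summands cannot be cancelled in general, since the monoid of end spaces is as wild as possible \cite{Ketonen}. Lemma~\ref{lem:nonuniversal} handles this by a geometric argument, so we need no tameness assumption on the ends.

\subsection*{Outline}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:dominant} shows that being chained and condition (i) are necessary. Section~\ref{sec:bounded} proves sufficiency, and Section~\ref{sec:flux} shows that (ii) and (iii) are necessary. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:generic} in Section~\ref{sec:generic}.

\section{Preliminaries}\label{sec:prelim}

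Unless we say otherwise, $S$ is a connected non-compact surface with non-empty boundary. A \emph{curve} is a simple closed curve in the interior, and an \emph{arc} is a properly embedded compact arc. Isotopies fix $\partial S$ pointwise. A \emph{subsurface} $X$ is a closed, possibly disconnected, codimension-zero submanifold whose frontier $\Fr X$ is a finite disjoint union of curves and arcs. It is a neighborhood of a clopen set of ends, denoted $\sE(X)$.

\subsection{Polish groups and the joint embedding property}

A topological group has the \emph{joint embedding property} (JEP) if, for any non-empty open sets $U$ and $V$, some conjugate of $V$ meets $U$. For Polish groups, this is equivalent to the Rokhlin property \cite[Theorem~2.1]{KR}.

For compact $K\subset S$, let $U_K<\mcg(S)$ consist of the classes having a representative that is the identity on $K$. These subgroups are open, by the deformation theorem of \cite{EK}, and they form a neighborhood basis of the identity. They intersect trivially, by the Alexander method. Both $H(S)$ and $\mcg(S)$ are Polish. We often write a homeomorphism for its class.

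\subsection{The classification of surfaces}

\begin{Thm}[Ker\'ekj\'art\'o, Richards \cite{Richards}]\label{thm:richards}
If two connected 2-manifolds without boundary have the same genus and orientability class, then every isomorphism of their end spaces is induced by a homeomorphism.
\end{Thm}

Here the orientability class records whether the manifold is orientable, infinitely non-orientable, or of odd or even non-orientability type.

For a connected surface $X$ with compact boundary, its \emph{type} $[X]$ is the homeomorphism class of the 2-manifold obtained by capping $\partial X$ with disks. Every orientable 2-manifold has an orientation-reversing homeomorphism. So types form a commutative monoid under connected sum, which we write additively. We write $X\#t$ for the connected sum of a surface $X$ with a manifold of type $t$.

A \emph{block} is a connected subsurface, disjoint from $\partial S$, whose boundary is one circle. It is \emph{essential} if it is not a disk, a once-punctured disk or a M\"obius band. A \emph{copy} of a block is a block homeomorphic to it. We use the following standard consequences of Theorem~\ref{thm:richards}.

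\begin{enumerate}[(C1)]
\item If $[X]=[Y]$, then a homeomorphism $\partial X\to\partial Y$ extends to $X\to Y$, provided that in the orientable case it respects the boundary orientations for some orientations of $X$ and $Y$.
\item A connected subsurface $X$ with compact boundary contains a block whose complement in $X$ has compact planar closure. The types of the blocks in $X$ are the summands of $[X]$. Disjoint blocks in a connected subsurface can be joined by bands into one block, and their types add.
\item Call a type \emph{lean} if it is planar whenever it has no non-planar end, and orientable whenever it has no non-orientable end. A lean type is determined by its end space, and sums of lean types are lean. Every type is the sum of a lean type and the type of a closed surface. If $X$ is a connected subsurface, every piece in $\sE(X)$ is the end set of a lean block in $X$.
\item Two disjoint homeomorphic blocks in the interior of a connected subsurface $X$ are exchanged by a homeomorphism supported in a block in $X$, namely a half twist.
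\end{enumerate}

\begin{Lem}\label{lem:stuck}
A block $Q$ other than a disk cannot be isotoped off itself.
\end{Lem}

\begin{proof}
If $Q$ is non-compact, this holds because isotopies fix ends. If $Q$ is compact, map $S$ to the capped surface by sending $S\ssm Q$ into the cap. Some loop in $Q$ has essential image, so it is not homotopic into $S\ssm Q$.
\end{proof}

\begin{Lem}\label{lem:rearrange}
Let $(p_i)$ and $(q_i)$ be injective sequences, finite or infinite, of interior points of a connected surface $F$, without accumulation points. Suppose that, for every compact $K$, the points $p_i$ and $q_i$ lie in the same component of $F\ssm K$ for all but finitely many $i$. Let $t_i$ be types. Then the surfaces obtained by summing $t_i$ at $p_i$ and by summing $t_i$ at $q_i$ are homeomorphic, by a map that fixes $\partial F$ and matches the summands.
\end{Lem}

\begin{proof}
After a perturbation, no $p_i$ equals any $q_j$. The hypothesis gives a locally finite family of interior paths $\tau_i$ from $p_i$ to $q_i$. Choose a compact exhaustion $K_n$, starting with $K_0=\varnothing$, such that the interior of $K_{n+1}$ contains $K_n$ and all paths meeting $K_n$. Each $\tau_i$ lies in $O_n=\operatorname{int}K_{n+1}\ssm K_{n-1}$ for some $n=n(i)$.

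The sets $O_n$ with $n$ even are disjoint. So we can push $p_i$ to $q_i$ simultaneously for all $i$ with $n(i)$ even, fixing the other marked points. Then do the same for $n(i)$ odd. The resulting homeomorphism extends over the summands by (C1).
\end{proof}

Taking $q_i=p_{i+1}$ gives \emph{absorption}. Suppose $X$ is a connected subsurface, and every neighborhood of some boundary end in $\sE(X)$ contains a block of type $t$. Then $X\#t$ is homeomorphic to $X$ relative to $\partial X$.

\subsection{Curves and Dehn twists}

We use the bigon criterion for minimal position. We also use its companion, uniqueness of minimal position. Let $\alpha,\alpha',\alpha''$ be finite systems of disjoint arcs, with $\alpha'$ isotopic to $\alpha''$ and with endpoints distinct from those of $\alpha$. If $\alpha'$ and $\alpha''$ are both in minimal position with $\alpha$, then an ambient isotopy preserving $\alpha$ takes one to the other. The innermost-disk proofs of these facts do not use orientability; see \cite{Epstein} and \cite[Chapters~1--2]{FM}.

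Intersection numbers are computed in the double $F$ of $S$. We replace an arc by its double, and extend elements of $H(S)$ by the identity on the second copy of $S$. Let $\gamma$ be a curve in $S$, and $\beta$ a curve or arc in $S$. Folding $F$ onto $S$ shows that if $\beta$ and $\gamma$ form a bigon in $F$, then they form one in $S$. Hence $i(\beta,\gamma)$ is also their minimal number of intersections in $S$.

In this subsection, $\gamma$ is a curve that either bounds an essential block or separates two points of $\partial S$. It is two-sided and bounds no M\"obius band in $F$. Let $T$ be a Dehn twist about $\gamma$. The next lemma is a variant of a well-known inequality \cite[Lemma~4.2]{Ivanov}.

\begin{Lem}\label{lem:twist}
Let $\delta_1,\delta_2$ be curves in $F$ with $i(\delta_j,\gamma)>0$. There is a constant $c$ such that, for all curves $\beta$ in $F$ and all integers $k$,
\[
i(\beta,\delta_1)+i(\beta,T^k\delta_2)\ \ge\ (|k|-c)\,i(\beta,\gamma).
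\]
\end{Lem}

\begin{proof}
We may assume $i(\beta,\gamma)>0$. Give $F$ a complete hyperbolic metric and take geodesic representatives. (A curve bounding a M\"obius band is represented by a geodesic traversed twice.) Let $A$ be an embedded metric collar of $\gamma$. For a geodesic segment $a$ crossing $A$, let $w(a)$ be the signed length of its projection to $\gamma$, divided by the length of $\gamma$. Two such segments $a,a'$ cross at least $|w(a)-w(a')|-1$ times.

In the universal cover, a lift of $\delta_2$ crosses three consecutive lifts $\gamma_-,\gamma_0,\gamma_+$ of $\gamma$. If $g$ is the appropriate generator of the stabilizer of $\gamma_0$, then a lift of $T^k\delta_2$ crosses $\gamma_-$, $\gamma_0$ and $g^k\gamma_+$. The lines $\gamma_\pm$ project to bounded intervals in $\gamma_0$. Also, the parts of a geodesic crossing $\gamma_0$ that lie outside the lifted collar project to intervals of uniformly bounded length. So $T^k\delta_2$ has a segment $a_k$ crossing $A$ with $|w(a_k)|\ge|k|-c'$, where $c'$ is independent of $k$.

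Fix a segment $a$ of $\delta_1$ crossing $A$. Each of the $i(\beta,\gamma)$ segments of $\beta$ crossing $A$ meets $a$ and $a_k$ at least $|w(a_k)-w(a)|-2$ times in total.
\end{proof}

We say that $\vp$ \emph{twists about $\gamma$ with degree $n$} if there is a curve or arc $\delta$ with $i(\delta,\gamma)>0$ such that $\vp^j\delta$ is isotopic to $T^{jn}\delta$ for all $j\ge0$. If $K$ contains $\delta$ and the support of $T$, then every element of $T^nU_K$ does so. The sign of the degree depends on the choice of $T$.

\begin{Cor}\label{cor:degree}
The degree is determined by $\vp$ and $T$. In particular, if it is non-zero, then every curve or arc fixed by $\vp$ can be isotoped off $\gamma$.
\end{Cor}

\begin{proof}
If $\delta$ and $\delta'$ witness degrees $m$ and $n$, then $i(\delta,T^{j(n-m)}\delta')=i(\delta,\delta')$ for all $j\geq 0$. Lemma~\ref{lem:twist} forces $m=n$. A fixed curve or arc crossing $\gamma$ essentially would witness degree zero.
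\end{proof}

\subsection{Cores and wings}

A subset of $S$ is \emph{bounded} if it does not accumulate at any boundary end. Thus a subsurface is bounded exactly when its boundary is compact. A \emph{core} is a connected subsurface that meets $\partial S$ and whose boundary is one circle. Removing an open collar of this circle leaves its \emph{inner block}. The closures of the complementary components of a core are its \emph{wings}.

\begin{Lem}\label{lem:core}
If $S$ is chained, every bounded set lies in the interior, relative to $S$, of a core.
\end{Lem}

\begin{proof}
Let $Z$ be a bounded neighborhood of the given set. Choose a compact connected subsurface meeting $\partial S$, so large that no complementary component both meets $Z$ and is unbounded. Adding its bounded complementary components gives a bounded connected subsurface that contains $Z$ and meets $\partial S$. Among all such subsurfaces, let $D$ have the fewest boundary circles.

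No component of $S\ssm D$ abuts two boundary circles, since a band would merge them. So each boundary circle, pushed into $D$, separates $S$. Since $S$ is chained, only one of these curves has points of $\partial S$ on its outer side. Any other boundary circle would bound a block outside $D$, which we could add to $D$. So $D$ is a core.
\end{proof}

Suppose $S$ is chained. Then some increasing sequence of cores exhausts the bounded sets, and their wings give neighborhood bases at the boundary ends. Every closed bounded set missing $\partial S$ lies in a block. Every wing meets $\partial S$, has connected complement, and has a frontier consisting of arcs. Finally, $\pi_1(S)$ is the increasing union of the fundamental groups of the cores. So $S$ is elementary exactly when it contains no essential block.

\section{Dominant ends}\label{sec:dominant}

A boundary end is \emph{dominant} if each of its neighborhoods in $S$ contains a copy of every block.

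\begin{Lem}\label{lem:dominant}
A boundary end $\mu$ is dominant if and only if it satisfies {\rm(i)}.
\end{Lem}

\begin{proof}
Every piece is the end set of a block. A non-planar surface contains a one-holed torus or a M\"obius band, and a non-orientable one contains a M\"obius band. So dominance implies (i).

Conversely, write the type of a block as $\ell+t$, with $\ell$ lean and $t$ closed. By (i) and (C3), a connected neighborhood of $\mu$ contains a block of type $\ell$. By the second half of (i), it contains a block of type $t$ disjoint from the first. Join the two.
\end{proof}

\begin{Lem}\label{lem:chained}
If $\mcg(S)$ has the Rokhlin property, then $S$ is chained.
\end{Lem}

\begin{proof}
Suppose a curve $\gamma$ separates the endpoints of an arc $\beta$. Then $i(g\beta,\gamma)>0$ for every $g\in H(S)$. Let $K$ contain $\beta$ and the support of the twist $T$ about $\gamma$. An element of $TU_K\cap gU_\beta g^{-1}$ would twist about $\gamma$ with degree one and fix $g\beta$. This contradicts Corollary~\ref{cor:degree}, so the JEP fails.
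\end{proof}

\begin{Prop}\label{prop:dominant}
If $S$ is non-elementary and $\mcg(S)$ has the Rokhlin property, then $S$ has a dominant boundary end.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:chained}, $S$ is chained. Let $D$ be a core whose inner block $P$ is essential. We claim that $P$ has a copy disjoint from $D$.

Let $\gamma=\partial P$, and let $T$ be the twist about $\gamma$. Extend an essential arc of $P$ across the collar to an arc $\delta$ of $S$. Then $i(\delta,\gamma)=2$. Let $K$ be a compact set containing $\gamma$, $\delta$, $\Fr D$ and the support of $T$. By the JEP, there are $g$ and
\[
\vp\in TU_K\cap g(T^2U_K)g^{-1}.
\]
This $\vp$ twists about $\gamma$ with degree $1$ and about $g\gamma$ with degree $\pm2$. It fixes $\gamma$, $g\gamma$, and the arcs of $\Fr D$ and $\Fr gD$.

By Corollary~\ref{cor:degree}, $g\gamma$ is not isotopic to $\gamma$, and it can be isotoped off $\gamma\cup\Fr D$. It then cannot lie in the annulus $D\ssm P$. So $gP$ can be isotoped either off $D$ or into $P$. Symmetrically, $P$ can be isotoped either off $gD$ or into $gP$.

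Suppose that $gP\subset P$ after an isotopy. By Lemma~\ref{lem:stuck}, $P$ cannot be isotoped off $gP$, so it can be isotoped into $gP$. The subsurface between $\gamma$ and $g\gamma$ is not an annulus, so it contains a block other than a disk. The isotopy moves this block off itself, again contradicting Lemma~\ref{lem:stuck}. This proves the claim.

Apply the claim to cores $D_n$ exhausting the bounded sets, and obtain copies $P_n'$ of their inner blocks outside $D_n$. These copies are connected and leave every bounded set. So a subsequence converges to a boundary end $\mu$. Every block has a copy in $P_n'$ for all large $n$, so $\mu$ is dominant.
\end{proof}

\section{Bounded homeomorphisms}\label{sec:bounded}

In this section $S$ is chained. A homeomorphism is \emph{bounded} if it is the identity outside a bounded set. We first describe when a homeomorphism can be approximated by bounded ones, and then show that the conditions of Theorem~\ref{thm:main} are sufficient.

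\subsection{Balanced homeomorphisms}

Let $X$ be a subsurface and $f\in H(S)$. If a core $D$ contains $\Fr X\cup\Fr fX$ in its interior, then
\begin{equation}\label{eq:same}
X\ssm D=fX\ssm D.
\end{equation}
Indeed, each wing of $D$ misses both frontiers and meets $\partial S$, where $X$ and $fX$ agree.

A \emph{region} is a connected subsurface $R$ that meets $\partial S$. A core $D$ is \emph{adapted} to $R$ if it contains $\Fr R$ in its interior, $R\cap D$ is connected, and $R\cap D$ is non-orientable whenever $R$ is. All sufficiently large cores are adapted to $R$.

Given such a core, choose a block in $R\cap D$ with compact planar complement, as in (C2). Let $R_0$ be the surface obtained from $R$ by replacing this block with a disk.

\begin{Lem}\label{lem:normal}
If $D$ is adapted to $R$ and to $fR$, there is a homeomorphism $R_0\#[fR\cap D]\to fR$ that agrees with $f$ on $\partial R$ and is the identity outside $D$. Here the sum is taken inside $D$.
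\end{Lem}

\begin{proof}
Map $\partial(R\cap D)$ to $\partial(fR\cap D)$ by $f$ on $\Fr R$ and by the identity elsewhere. If $R$ is orientable, orient it and push the orientation forward to $fR$. The induced boundary orientations agree along $R\cap\partial S$. Each circle of $\partial(R\cap D)$ either lies in $\Fr R$ or contains an interval of $\partial S$, so our map respects boundary orientations. By (C1), it extends to a homeomorphism $(R_0\cap D)\#[fR\cap D]\to fR\cap D$. Extend by the identity, using \eqref{eq:same}.
\end{proof}

In particular, if $D'$ is a larger core, then
\begin{equation}\label{eq:grow}
[fR\cap D']=[fR\cap D]+t,\qquad\text{where } t=[R_0\cap D'] \text{ does not depend on } f.
\end{equation}

We say that $f$ is \emph{balanced} on $R$ if there is a homeomorphism $\theta\colon R\to fR$ that agrees with $f$ on $\partial R$ and is the identity outside a bounded set. By isotopy extension, this depends only on the coset $fU_K$, where $K$ is any compact neighborhood of $\Fr R$. If $f$ is balanced on every wing of a core $D$, then gluing gives a bounded homeomorphism that agrees with $f$ on $D$.

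\begin{Lem}\label{lem:balanced}
The homeomorphism $f$ is balanced on $R$ if and only if $[R\cap D]=[fR\cap D]$ for some core $D$ adapted to $R$ and $fR$. In that case equality holds for all larger cores.
\end{Lem}

\begin{proof}
If $f$ is balanced, then $\theta$ restricts to a homeomorphism $R\cap D\to fR\cap D$ for large $D$. For the converse, apply Lemma~\ref{lem:normal} to $f$ and to the identity. The last statement follows from \eqref{eq:grow}.
\end{proof}

A region $R$ is \emph{universal} if $R\ssm D$ contains a copy of every block, for every core $D$. A region that is a neighborhood of a dominant end is universal.

\begin{Lem}\label{lem:cancel}
Let $R$ be universal, and let $D$ be adapted to $R$ and $fR$. If $[R\cap D]+s=[fR\cap D]+s$ for some sum $s$ of types of blocks, then $f$ is balanced on $R$.
\end{Lem}

\begin{proof}
The set $R\ssm D$ contains disjoint blocks whose types add to $s$. If $D'$ contains them, then $s$ is a summand of the type $t$ in \eqref{eq:grow}. So $[R\cap D']=[fR\cap D']$.
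\end{proof}

\begin{Lem}\label{lem:elementary}
An elementary surface has trivial mapping class group.
\end{Lem}

\begin{proof}
Every core is a disk, a once-punctured disk or a M\"obius band, and these have trivial mapping class groups \cite{Epstein}. So bounded homeomorphisms are isotopic to the identity. In a wing of a large core, every block is a disk. By Lemma~\ref{lem:balanced}, every $f$ is balanced on such a wing. Hence $f\in U_K$ for every compact $K$.
\end{proof}

\subsection{The conditions are sufficient}

\begin{Prop}\label{prop:dense}
If a boundary end $\mu$ satisfies {\rm(i)--(iii)}, then the bounded homeomorphisms are dense in $H(S)$.
\end{Prop}

\begin{proof}
Let $f\in H(S)$, let $K$ be compact, and take a core containing $K$ in its interior. Each of its wings that has no non-orientable end is orientable outside some larger core. Replace it by the wings of that larger core which it contains. We obtain disjoint wings $R_1,\dots,R_m$, whose complement is bounded and contains $K$, such that each $R_j$ is orientable or has a non-orientable end. Let $R_1$ be the one that is a neighborhood of $\mu$. It suffices to show that $f$ is balanced on each $R_j$.

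Let $R=R_j$ with $j>1$, and let $D$ be adapted to $R$ and $fR$. Put
\[
\sX=\sE(R\cap D),\qquad \sY=\sE(fR\cap D),\qquad \sU=\sE(R)\ssm\sX .
\]
By \eqref{eq:same}, $f$ induces an isomorphism $\sU\sqcup\sX\to\sU\sqcup\sY$. By (iii), $R\cap D'$ and $fR\cap D'$ have isomorphic end spaces for all large cores $D'$.

They also have the same genus and orientability class for large $D'$. If $R$ has a non-orientable end, then by (ii) it has a non-orientable interior end, so both are infinitely non-orientable. Otherwise both are orientable. If $R$ then has a non-planar end, both have infinite genus, by (ii). If it does not, both have the finite genus of $R$. By Theorem~\ref{thm:richards} and Lemma~\ref{lem:balanced}, $f$ is balanced on $R$.

Now let $R=R_1$, and let $C$ be the closure of $S\ssm R$. Changing $f$ on $R_2,\dots,R_m$, we may assume it is the identity on $C\ssm D$, for some core $D$ adapted to $R$ and $fR$. Let $z$ be the type of the surface obtained by gluing $C\cap D$ to $R_0\cap D$ along $\Fr R$. Then $[D]=z+[R\cap D]$. Using $f$ on $C\cap D$ and Lemma~\ref{lem:normal} on the rest, we also get $[D]=z+[fR\cap D]$. As a summand of $[D]$, $z$ is the type of a block. Since $R$ is universal, Lemma~\ref{lem:cancel} applies.
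\end{proof}

A bounded homeomorphism is supported in a core. Conjugating by maps that shrink a thin collar, we see that it is a limit of homeomorphisms supported in blocks.

\begin{Prop}\label{prop:jep}
If $S$ has a dominant boundary end and the bounded homeomorphisms are dense, then diagonal conjugation of $H(S)$ on $H(S)^n$ is topologically transitive for every $n$. In particular, $H(S)$ has the JEP.
\end{Prop}

\begin{proof}
Two non-empty open sets contain tuples $(f_i)$ and $(g_i)$, respectively, supported in a common block $P$. Choose a compact set $K$ such that any tuple agreeing with one of these on $K$ lies in the corresponding open set. Let $P'$ be a copy of $P$ disjoint from $K\cup P$, and let $\sigma$ exchange $P$ and $P'$.

Put $\vp_i=f_i\,\sigma g_i\sigma^{-1}$. Both $\sigma g_i\sigma^{-1}$ and $\sigma^{-1}f_i\sigma$ are supported in $P'$. So $\vp_i$ agrees with $f_i$ on $K$, and $\sigma^{-1}\vp_i\sigma$ agrees with $g_i$ on $K$.
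\end{proof}

\section{Flux}\label{sec:flux}

In this section $S$ is non-elementary and $\mcg(S)$ has the Rokhlin property. By Section~\ref{sec:dominant}, $S$ is chained and has a dominant boundary end $\mu$. We first prove the following, and then deduce (ii) and (iii).

\begin{Thm}\label{thm:flux}
Every $f\in H(S)$ is balanced on every wing. Consequently, on any given core, $f$ agrees with a bounded homeomorphism.
\end{Thm}

The proof is the combination of Lemmas~\ref{lem:universal} and~\ref{lem:nonuniversal}.

\subsection{Universal wings}

\begin{Lem}\label{lem:universal}
Every $f\in H(S)$ is balanced on every universal wing $R$.
\end{Lem}

\begin{proof}
Let $\Gamma$ be the Grothendieck group of the monoid generated by the types of blocks. For $f,g\in H(S)$, set
\[
d(fR,gR)=[fR\cap D]-[gR\cap D]\in\Gamma,
\]
where $D$ is a large core. By \eqref{eq:grow}, this is independent of $D$. Since $H(S)$ takes cores to cores, $d$ is $H(S)$-invariant. It is also additive, so $\Phi(f)=d(fR,R)$ is a homomorphism.

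This homomorphism vanishes on all $f$ that are balanced on $R$. So it descends to a homomorphism on $\mcg(S)$ with open kernel. A dense conjugacy class meets the kernel and hence lies in it. The kernel is also closed, so $\Phi=0$. Now apply Lemma~\ref{lem:cancel}.
\end{proof}

\subsection{Other wings}

The next lemma keeps invariant arcs away from a block, even though the block is not invariant.

\begin{Lem}\label{lem:shield}
Let $\gamma$ bound an essential block, let $T$ be the twist about $\gamma$, and suppose $i(f\gamma,\gamma)>0$. There are an integer $k$ and a compact set $K$ such that every arc fixed by an element of $fT^{-k}U_K$ can be isotoped off $\gamma$.
\end{Lem}

\begin{proof}
Apply Lemma~\ref{lem:twist} to $\delta_1=f\gamma$ and $\delta_2=f^{-1}\gamma$. Take $k>c+2$, and let $K$ contain $\gamma\cup T^k\delta_2$. Any $\vp\in fT^{-k}U_K$ takes $T^k\delta_2$ to $\gamma$, and takes $\gamma$ to $\delta_1$. If $\vp$ fixes $\beta$, then
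\[
i(\beta,T^k\delta_2)=i(\beta,\gamma)=i(\beta,\delta_1).
\]
So $2\,i(\beta,\gamma)\ge(k-c)\,i(\beta,\gamma)$, which gives $i(\beta,\gamma)=0$.
\end{proof}

\begin{Lem}\label{lem:nonuniversal}
Every $f\in H(S)$ is balanced on every wing $R$ that is not universal.
\end{Lem}

\begin{proof}
If $R$ is bounded, take $\theta=f$. If $R$ is simply connected, both types in Lemma~\ref{lem:balanced} are spheres. So assume neither holds, and put $\alpha=\Fr R$.

Choose a block $P_0$ and a core $D_1$, containing $\alpha$ in its interior, such that the union $R_1$ of the wings of $D_1$ in $R$ contains no copy of $P_0$. Since $R_1\ne\varnothing$, the block $P_0$ is not a disk.

\textbf{Step 1: a block containing the difference between $R$ and $fR$.}
Isotope $f$ to be the identity near the endpoints of $\alpha$. The closure of $(R\triangle fR)\cup(\alpha\triangle f\alpha)$ then misses $\partial S$, and it is bounded by \eqref{eq:same}. So it lies in the interior of a block $P_1$, which we take to contain $P_0$. We will find an essential block $P$ with boundary $\gamma$, and alter $f$ away from $R$, so that
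\begin{equation}\label{eq:P}
P_1\subset P\cap fP,\qquad \gamma\text{ forms no bigon with }\alpha,\qquad i(f\gamma,\gamma)>0.
\end{equation}

As $R$ is not universal, it is not a neighborhood of $\mu$. Let $N$ be a wing that is a neighborhood of $\mu$ and misses $R\cup P_1\cup f^{-1}P_1$. Let $Q_1$ be a copy of $P_0$ in the interior of $N$.

Take a core $D$ that is adapted to $R$ and to the closure of $S\ssm R$, such that $R\cap D$ is not a disk and the interior of $D$ contains $P_1$, $f^{-1}P_1$, $Q_1$ and $fQ_1$. Let $P$ be $D$ minus a thin collar, which misses these four blocks and which $\alpha$ crosses radially. The block $P$ is essential, because it contains the disjoint non-disk blocks $P_1$ and $Q_1$. An innermost bigon between $\gamma=\partial P$ and $\alpha$ would be one of the two components of $P$ cut along $\alpha$. Neither is a disk, so there is no bigon.

Choose a copy $Q_2$ of $Q_1$ in the interior of $N$, disjoint from $P\cup f^{-1}P$. Let $b$ be supported in $N$ and exchange $Q_1$ with $Q_2$. Then
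\[
f^{-1}P_1\subset bP\cap f^{-1}P,\qquad Q_2\subset bP\ssm f^{-1}P,\qquad Q_1\subset f^{-1}P\ssm bP .
\]
By Lemma~\ref{lem:stuck}, no isotopy of $bP$ makes it disjoint from, or nested with, $f^{-1}P$. Hence $i(b\gamma,f^{-1}\gamma)>0$. Replacing $f$ by $fb$, which does not change $f$ on $R$, we obtain \eqref{eq:P}.

\textbf{Step 2: an invariant subsurface that misses $P$.}
Let $T$ be a twist about $\gamma$ supported in $P$. Take $k$ and $K$ from Lemma~\ref{lem:shield}, and enlarge $K$ to contain a neighborhood of $\alpha\cup\gamma$ and the support of $T$. By the JEP, there are $g\in H(S)$ and
\[
\vp\in fT^{-k}U_K\cap g\,U_{\Fr R_1}\,g^{-1}.
\]
Put $R'=gR_1$ and $\alpha'=\Fr R'$. Then $\vp$ fixes the system $\alpha'$ up to isotopy. By Lemma~\ref{lem:shield}, after an isotopy of $g$ we may assume that $\alpha'$ misses $\gamma$, and hence misses $P$.

The endpoints of $\alpha'$ are those of $\Fr R_1$, so they differ from those of $\alpha$. Since $\gamma$ forms no bigon with $\alpha$, it misses every bigon between $\alpha$ and $\alpha'$. So we may also put $\alpha'$ in minimal position with $\alpha$. Finally, $P$ contains $P_0$, while $R'$ contains no copy of $P_0$. Therefore $P\cap R'=\varnothing$.

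Represent $\vp$ by a homeomorphism equal to $fT^{-k}$ on $K$, and let $\psi=\vp T^k$. Then $\psi=f$ on $K$. Also $\psi\alpha'=\vp\alpha'$ is isotopic to $\alpha'$. The subsurface $\psi R'$ misses $\psi P=fP$, which contains $P_1$. Outside $P_1$, the pairs $(R,\alpha)$ and $(\psi R,\psi\alpha)=(fR,f\alpha)$ coincide. Hence
\[
\psi R'\cap R=\psi(R'\cap R)\qquad\text{and}\qquad \psi\alpha'\cap\alpha=\psi(\alpha'\cap\alpha).
\]
The second equality shows that $\psi\alpha'$ is also in minimal position with $\alpha$. So some $u$ isotopic to the identity preserves $\alpha$ and takes $\psi\alpha'$ to $\alpha'$. Since $u\psi$ and $u$ fix $\partial S$, we have $u\psi R'=R'$ and $uR=R$. By the first equality, $\chi=u\psi$ preserves the subsurface $W=R'\cap R$.

\textbf{Step 3: conclusion.}
The set $R\ssm W$ is bounded, because $R\ssm R_1$ and $R_1\triangle gR_1$ are. Each unbounded component of $W$ meets $\partial S$, so it is a region preserved by $\chi$. By Lemma~\ref{lem:balanced}, $\chi$ is balanced on it.

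Use the resulting maps on these components, and use $\chi$ on the rest of $R$. This gives a homeomorphism $R\to\chi R$ that agrees with $\chi$ on $\partial R$ and is the identity outside a bounded set. So $\chi$ is balanced on $R$. As $\chi\in fU_K$, so is $f$.
\end{proof}

\subsection{Consequences for the ends}

\begin{Prop}\label{prop:ii}
The end $\mu$ satisfies {\rm(ii)}.
\end{Prop}

\begin{proof}
Let $e\ne\mu$ be a boundary end that is non-planar (resp.\ non-orientable) but is not a limit of interior ends of the same kind. Let $t$ be the torus (resp.\ the projective plane). Choose a wing $R$ that is a neighborhood of $e$ but not of $\mu$, and that has no interior end of this kind. For every adapted core $D$, the types $[R\cap D]+t$ and $[R\cap D]$ differ in genus (resp.\ orientability class).

Let $C$ be the closure of $S\ssm R$, and choose a block of type $t$ in its interior. Add to $R$ a neighborhood of this block and of a path joining it to $\Fr R$. Call the result $R^+$, and call the closure of its complement $C^-$. Absorption at $e$ and at $\mu$ gives homeomorphisms
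\[
R\to R\#t\to R^+\qquad\text{and}\qquad C\to C^-\#t\to C^-
\]
that fix the points of $\partial S$. They match frontier arcs with the same endpoints, so after an adjustment they glue to some $f\in H(S)$. Now $[fR\cap D]=[R\cap D]+t$ for large $D$. This contradicts Theorem~\ref{thm:flux} and Lemma~\ref{lem:balanced}.
\end{proof}

\begin{Lem}\label{lem:realize}
If $h\colon\sE\to\sE$ is an isomorphism and $\sV\subset\sE$ is clopen, then $f(\sV)=h(\sV)$ for some $f\in H(S)$.
\end{Lem}

\begin{proof}
Let $D_n$ be cores exhausting the bounded sets, each in the interior of the next. In $D_1$, and in each component of the closure of $D_{n+1}\ssm D_n$, choose a lean block containing all the ends of that subsurface. Call these blocks $Z_v$, and let $F$ be obtained from $S$ by replacing them with disks. The images of the $D_n$ form a compact exhaustion of $F$.

Partition the interior ends into pieces $\sV_i$ such that $\sV_i$ lies in a single $\sE(Z_v)$, $h\sV_i$ lies in a single $\sE(Z_w)$, and $\sV_i$ is contained in $\sV$ or disjoint from it. Let $t_i$ be the lean type with end space $\sV_i$. By (C3), $[Z_v]$ is the sum of the finitely many $t_i$ with $\sV_i\subset\sE(Z_v)$. It is also the sum of those with $h\sV_i\subset\sE(Z_v)$.

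So $S$ is obtained from $F$ in two ways: by summing $t_i$ at points $p_i$, with end sets $\sV_i$, or at points $q_i$, with end sets $h\sV_i$. All these points lie in the disks that replaced the corresponding blocks. For a wing $R$ of $D_n$, the set $\sE(R)\triangle h\sE(R)$ is a piece. Hence $p_i$ and $q_i$ lie in the same wing of $D_n$ for all but finitely many $i$. Lemma~\ref{lem:rearrange} gives $f\in H(S)$ with $f\sV_i=h\sV_i$ for all $i$. Both maps fix the boundary ends.
\end{proof}

\begin{Prop}\label{prop:iii}
The end $\mu$ satisfies {\rm(iii)}.
\end{Prop}

\begin{proof}
Suppose $\sU\sqcup\sX\cong\sU\sqcup\sY$, as in (iii). By (i), there are pairwise disjoint pieces $\sX_n\cong\sX$ and $\sY_n\cong\sY$, for $n\ge0$, that miss $\sU$ and converge to $\mu$. Define an isomorphism $h$ of $\sE$ as follows. It maps $\sU\cup\sX_0$ to $\sU\cup\sY_0$ by the given isomorphism, maps $\sX_{n+1}$ to $\sX_n$ and $\sY_n$ to $\sY_{n+1}$, and is the identity elsewhere.

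By Lemma~\ref{lem:realize}, some $f\in H(S)$ takes $\sU\cup\sX_0$ to $\sU\cup\sY_0$. By Theorem~\ref{thm:flux}, applied to a large core, some bounded homeomorphism $b$ does too. Let $D$ be a core that supports $b$ and satisfies $\sX_0\cup\sY_0\subset\sE(D)$. Put $\sK=\sU\cap\sE(D)$. Then $b$ takes $\sK\cup\sX_0$ to $\sK\cup\sY_0$.
\end{proof}

\section{The classification: the proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{Thm}\label{thm:main}
For a connected non-elementary surface $S$ with non-empty boundary, the following are equivalent: $\mcg(S)$ has the Rokhlin property; $H(S)$ has the Rokhlin property; $S$ is chained and has a boundary end satisfying {\rm(i)--(iii)}.
\end{Thm}

\begin{proof}
If $S$ is compact, then it has no ends and $\mcg(S)$ is discrete and nontrivial. So all three statements fail.

Let $S$ be non-compact. The second statement implies the first, since $\mcg(S)$ is a quotient of $H(S)$. The first implies the third by Lemmas~\ref{lem:dominant} and~\ref{lem:chained} and Propositions~\ref{prop:dominant}, \ref{prop:ii} and~\ref{prop:iii}. The third implies the second by Lemma~\ref{lem:dominant} and Propositions~\ref{prop:dense} and~\ref{prop:jep}.
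\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:countable}]
Condition (ii) is vacuous. By \cite{MS}, a non-empty piece is determined by the pair $(\alpha,n)$, where $\alpha$ is its top rank and $n$ is the number of its points of that rank. So (i) says that $\rho(\mu)$ exceeds the rank of every interior end.

Suppose $\rho(e)=\alpha+1$ for some $e\ne\mu$. A small clopen neighborhood $\sU$ of $e$ has no interior end of rank greater than $\alpha$. It contains disjoint pieces $(\alpha,1)$ converging to $e$. So $\sU$ is unchanged by adding such a piece, but no piece in $\sU$ is. Thus (iii) fails.

Conversely, suppose no such $e$ exists, and let $\sU,\sX,\sY$ be as in (iii). We may assume $\sU$ contains a boundary end. By compactness, $\rho$ attains a maximum $\lambda$ on the boundary ends in $\sU$, and $\lambda$ is zero or a limit ordinal. The interior ends in $\sU$ of rank at least $\lambda$ lie in a piece $\sK\subset\sU$.

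If $\sU\sqcup\sX$ has an interior end of rank at least $\lambda$, then $\sK\sqcup\sX$ and $\sK\sqcup\sY$ have the same invariants. Otherwise, either $\lambda=0$ and $\sX=\sY=\varnothing$, or $\sU$ contains a piece of higher rank than both $\sX$ and $\sY$. Such a piece is unchanged by adding either of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disconnected}]
The group is a countable direct product. Its factors are the mapping class groups of the components with boundary, and the unrestricted wreath products $\mcg(F)\wr\mathrm{Sym}(I)$, where $I$ is the set of components homeomorphic to a given boundaryless $F$. A product has the JEP exactly when every factor does.

If $1<|I|<\infty$, the wreath product has a proper open normal subgroup, so it fails the JEP. If $I$ is infinite, the elements supported on finitely many components are dense. The proof of Proposition~\ref{prop:jep} then applies, with $\sigma$ exchanging two finite sets of components.
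\end{proof}

\section{Generic mapping classes}\label{sec:generic}

\begin{Thm}\label{thm:generic}
Let $S$ be a connected non-elementary surface with non-empty boundary and no non-orientable interior end. The following are equivalent: {\rm(a)} $\mcg(S)$ has a comeager conjugacy class; {\rm(b)} $\mcg(S)$ has ample generics; {\rm(c)} $\mcg(S)$ has the Rokhlin property and every interior end is a puncture.
\end{Thm}

We use two published results. The first is that every conjugacy class in the mapping class group of a connected orientable infinite-type 2-manifold is meager \cite{HHMRSV}.

The second is a criterion of Rosendal \cite[Proposition~3.2]{BMT}. Let a Polish group act continuously and topologically transitively on a Polish space. Suppose that, for every neighborhood $N$ of the identity and every non-empty open set $O$, there is a non-empty open set $V\subset O$ such that $N\cdot W_1$ meets $W_2$ for all non-empty open $W_1,W_2\subset V$. Then there is a comeager orbit.

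\begin{Lem}\label{lem:small}
If $S$ is chained, then every boundary end $e$ has arbitrarily small neighborhoods that are chained regions whose frontiers consist of arcs.
\end{Lem}

\begin{proof}
Inside a given wing that is a neighborhood of $e$, consider the regions that are neighborhoods of $e$ and whose frontiers consist of arcs. Let $R$ have the fewest such arcs, and suppose a curve $\gamma$ separates two points of $\partial R$. Both sides of $\gamma$ contain frontier arcs, since otherwise $\gamma$ would separate two points of $\partial S$ in $S$. Take the side that is a neighborhood of $e$, and cut it along a path from $\gamma$ to a frontier arc. This gives such a region with fewer frontier arcs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Write $G=\mcg(S)$. Clearly (b) implies (a).

\textbf{(a) implies (c).} A comeager class is dense, so $G$ has the Rokhlin property. Suppose some interior end is not a puncture. Since it is orientable, it has a neighborhood $P$ that is an orientable block of infinite type. Let $K$ be a closed collar of $\partial P$.

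Restriction defines a homomorphism $r\colon U_K\to\mcg(P\ssm\partial P)$, which is well defined and continuous by the Alexander method. It is also open. Indeed, a homeomorphism of $P\ssm\partial P$ that is the identity on a large compact subsurface can be isotoped to be the identity near the puncture left by $\partial P$, and then extended by the identity to $S$.

Preimages of meager sets under continuous open maps are meager. So every conjugacy class of the group $U_K$ is meager, by the first result above. As $U_K$ has countable index, a conjugacy class of $G$ meets $U_K$ in countably many of these. So no conjugacy class of $G$ is comeager.

\textbf{(c) implies (b).} Let $\mu$ be as in Theorem~\ref{thm:main}. By (ii), every other boundary end is planar. By (iii), no other boundary end is a limit of punctures, because pieces are finite. By Lemma~\ref{lem:small}, every boundary end other than $\mu$ has a chained neighborhood in which all blocks are disks. Such a neighborhood is simply connected.

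Let $R$ be a chained neighborhood of $\mu$ as in Lemma~\ref{lem:small}, and let $U$ be the image of $H(R)$ in $G$. We claim that $U$ is open. Let $\Sigma$ be the closure of $S\ssm R$. Cover the boundary ends in $\Sigma$ by finitely many simply connected neighborhoods. Then there is a core $D$, containing $\Fr R$ in its interior, whose wings in $\Sigma$ lie in these neighborhoods and so are simply connected. Remove from $\Sigma\cap D$ an open once-punctured disk around each of its finitely many ends, to get a compact set $K'$. The closures of the components of $\Sigma\ssm K'$ are elementary. By Lemma~\ref{lem:elementary}, $U_{K'}\subset U$. This proves the claim.

The surface $R$ is chained and satisfies (i)--(iii) with the end $\mu$. By Propositions~\ref{prop:dense} and~\ref{prop:jep}, diagonal conjugation of $H(R)$ on $H(R)^n$ is topologically transitive. The same then holds for its continuous image, the action of $U$ on $U^n$. Likewise $G$ acts topologically transitively on $G^n$.

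We now check Rosendal's criterion for this last action. Given $N$ and $O$, choose $(f_1,\dots,f_n)\in O$ supported in a block $P$, using Proposition~\ref{prop:dense}. Choose a compact set $K$ with $U_K\subset N$ and $\prod_i f_iU_K\subset O$. Take $R$ as above, disjoint from $K\cup P$. Then $U\subset N$, and $V=\prod_i f_iU$ is an open subset of $O$.

Every $f_i$ commutes with $U$. So the action of $U$ on $V$ is isomorphic to its action on $U^n$, which is topologically transitive. Hence $G^n$ has a comeager orbit for every $n$.
\end{proof}

\end{document}
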